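# Sharp Fourier restriction to curves for orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Cuenin, Denson and Hickman on Fourier extension from non-degenerate curves in $\mathbb R^n$ for orthonormal systems. The result holds in every dimension and includes the endpoint $q=n(n+1)$, $r=(n+1)/2$. We also characterise the admissible amplitudes, prove a uniform endpoint estimate for polynomial curves, and find the exact range of exponents for curves of finite type. The same argument gives an inequality containing both the conjecture and Drury's restriction theorem.

## 1. Introduction

Let $n\ge2$, let $T$ be a compact interval, and let $\gamma\in C^n(T;\mathbb R^n)$. Put
$$Eg(x)=\int_T e^{2\pi i x\cdot\gamma(t)}g(t)\,dt,\qquad \tau=\det(\gamma',\dots,\gamma^{(n)}).$$
The curve is *non-degenerate* if $\tau$ has no zeros. For an amplitude $w\in L^2(T)$, $2\le q\le\infty$ and $1\le r\le\infty$, let $\mathcal C_{q,r}(w)\in[0,\infty]$ be the best constant in
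$$\Big\|\sum_j\nu_j|E(wg_j)|^2\Big\|_{L^{q/2}(\mathbb R^n)}\le \mathcal C_{q,r}(w)\,\|\nu\|_{\ell^r}.\tag{1}$$
Here $(g_j)$ is any finite or countable orthonormal system in $L^2(\mathbb R)$, and $\nu_j\in\mathbb C$.

### Previous results

Suppose that $\gamma$ is smooth and non-degenerate and that $w$ is a non-zero smooth cutoff. For $r=1$, (1) holds for $q\ge n(n+1)$ by the classical theory of Prestini, Christ and Drury [Pr, Ch, Dr]. Cuenin, Denson and Hickman [CDH1] showed that (1) requires
$$q\ge n(n+1),\qquad r\le \frac q{2n}.\tag{2}$$
They conjectured that (2) is also sufficient [CDH1, Conjecture 1.2]. The best results known to us are the following.

* For $n=2$ the conjecture is a theorem of Frank and Sabin [FS], which followed work of Frank, Lewin, Lieb and Seiringer [FLLS].
* For $n\ge3$, (1) holds if $q>n(n+1)$ and $r<\frac{2q}{n(n+1)}$ [CDH1, Theorem 1.1]. For $n=3$ this misses the boundary of (2). For $n\ge4$ the bound on $r$ is too small by the factor $(n+1)/4$.
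* For the special systems formed by direction-separated wave packets, (1) holds if $q>n(n+1)$ and $r\le q/2n$ [CDH2, Theorem 1.4].

Related weighted $L^2$ inequalities for orthonormal systems are studied in [Ti].

### New results

**Theorem 1.** *Let $n\geq 2$ and let $\gamma\in C^n(T)$ be non-degenerate.*

*(a) There is a constant $C_\gamma$ such that $\mathcal C_{q,r}(w)\le C_\gamma\|w\|_\infty^2$ whenever $n(n+1)\le q\le\infty$ and $1\le r\le q/2n$.*

*(b) If $n(n+1)\le q<\infty$ and $r=q/2n$, then for every $w\in L^2(T)$,*
$$\mathcal C_{q,r}(w)\asymp_{\gamma,q}\ \sup_{I\subset T}\ |I|^{-n(n-1)/q}\,\big\||w|^2\big\|_{L^{r'}(I)},$$
*where the supremum is over intervals.*

Part (a) is the full conjecture, with no smoothness assumed of $w$. Write $\mathcal Eg=E(wg)$ with $w$ bounded. By the duality principle [FS, Lemma 3], the endpoint case of (a) is the Schatten bound
$$\|W\mathcal E\mathcal E^*\overline W\|_{\mathfrak S^{(n+1)/(n-1)}}\lesssim\|W\|^2_{L^{2n(n+1)/(n^2+n-2)}(\mathbb R^n)}.$$
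For $n\ge4$ the Schatten exponent is below $2$. Reaching that range was the obstacle identified in [CDH1].

The next two theorems allow $\tau$ to vanish.

**Theorem 2.** *If $\gamma$ is a polynomial curve of degree at most $d$, then*
$$\mathcal C_{n(n+1),\,(n+1)/2}\big(|\tau|^{1/(n(n+1))}\big)\le C_{n,d}.$$
*The constant is independent of $T$ and of the coefficients of $\gamma$.*

This is the endpoint estimate for systems that are orthonormal with respect to affine arclength $|\tau|^{2/(n(n+1))}dt$.

**Theorem 3.** *Let $\gamma\in C^\infty(T)$. Suppose that every zero of $\tau$ has finite order, and let $k\ge0$ be the largest order. Then $\mathcal C_{q,r}(1)<\infty$ if and only if $q\ge n(n+1)+2k$ and $r\le q/2n$.*

Finally, one can go below $q=n(n+1)$ by measuring the density of the system.

**Theorem 4.** *Let $\gamma$ be a non-degenerate $C^n$ curve, or a polynomial curve of degree at most $d$ with $\tau\not\equiv0$. Suppose that*
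$$1\le r\le\frac q{2n},\qquad 1\le p<q<\infty,\qquad \frac1p+\frac{n(n+1)}{2q}=\frac12+\frac1{2r}.\tag{3}$$
*Then for all orthonormal $(g_j)$, all $\nu_j\ge0$ and all $w\in L^2(T)$,*
$$\Big\|\Big(\sum_j\nu_j|E(wg_j)|^2\Big)^{1/2}\Big\|_{L^q(\mathbb R^n)}\le C\,\Big\|\,w\,|\tau|^{-1/q}\Big(\sum_j\nu_j^r|g_j|^2\Big)^{1/(2r)}\Big\|_{L^p(T)}.\tag{4}$$
*In the polynomial case $C$ depends only on $n,d,p,q$.*

The case $(p,q,r)=(n+1,\,n(n+1),\,\frac{n+1}2)$ is the endpoint of the conjecture. The case $r=1$, with a single constant function, recovers the theorems of Drury [Dr] and Stovall [St] in their full range $q>(n^2+n+2)/2$.

### Method

As in [Pr, Ch], we multiply $n$ extensions and change variables to $\xi=\sum_i\gamma(t_i)$. Tensor powers of an orthonormal system are orthonormal, so we can then apply a Hausdorff–Young inequality for orthonormal systems (§2). The key point is that this inequality keeps the pointwise density $\sum_j\nu_j^r|g_j|^2$ rather than only its integral. The result is a scale-invariant $n$-linear estimate (§3).

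We pass to a linear estimate by the broad–narrow method of Bourgain and Guth [BG], which was used for curves in [HL, CDH2]. To avoid any loss at the endpoint, we divide intervals into pieces of equal mass, as in Christ and Kiselev [CK], and use a notion of separation suited to intervals of unequal length (§4).

Apart from textbook facts, the only result we quote is the Dendrinos–Wright inequality. It is needed only for polynomial curves.

By the triangle inequality and monotone convergence, it suffices to treat **finite systems with all $\nu_j>0$**. We assume this from now on.

## 2. A Hausdorff–Young inequality for orthonormal systems

Write $\mathcal Fu(x)=\int_{\mathbb R^n}e^{2\pi ix\cdot\xi}u(\xi)\,d\xi$. Call a finite family $(u_j)$ in $L^2(\mathbb R^n)$ a *Bessel system* if $\sum_j|\int vu_j|^2\le\|v\|_2^2$ for all $v\in L^2$. The image of an orthonormal system under a contraction is a Bessel system.

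**Lemma 5.** *Let $1\le r<\infty$, $2r\le Q<\infty$ and $\frac1s=\frac12+\frac1{2r}-\frac1Q$. Let $(u_j)$ be a Bessel system, let $\nu_j>0$, and put $U=(\sum_j\nu_j^r|u_j|^2)^{1/2}$. Then for every $m\in L^2(\mathbb R^n)$,*
$$\Big\|\Big(\sum_j\nu_j|\mathcal F(mu_j)|^2\Big)^{1/2}\Big\|_Q\le\|mU^{1/r}\|_s .$$

For $Q=2r$ this is closely related to the Kato–Seiler–Simon and Araki–Lieb–Thirring inequalities; compare [FS, Theorem 1]. We prove it directly by analytic interpolation.

*Proof.* Let $\Omega_N$ be the set where $|\xi|\le N$ and both $|m|$ and $U$ lie in $[1/N,N]$. Each $u_j$ vanishes where $U$ does, so $m1_{\Omega_N}u_j\to mu_j$ in $L^1$. By Fatou's lemma we may assume that $m$ vanishes outside some $\Omega=\Omega_N$. Put $\rho=|m|U^{1/r}$ and normalise so that $\|\rho\|_s=1$.

Let $\theta=1/r$ and $1/\sigma=1-r/Q$. Then $1<\sigma\le2$ and $\frac1s=\frac{1-\theta}2+\frac\theta\sigma$. For $0\le\operatorname{Re}z\le1$ define
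$$m_z=1_\Omega\,\frac m{|m|}\,\rho^{\,s\left(\frac{1-z}2+\frac z\sigma\right)}U^{-z},\qquad H_z=\big(\nu_j^{rz/2}\mathcal F(m_zu_j)\big)_j .$$
Since $m_\theta=m$, we must show that $\|H_\theta\|_{L^Q(\ell^2)}\le1$.

If $\operatorname{Re}z=0$, then $\|m_z\|_2=1$. The Bessel property, applied with $v=e^{2\pi ix\cdot\xi}m_z$, gives $\|H_z\|_{L^\infty(\ell^2)}\le1$.

If $\operatorname{Re}z=1$, the vector $(\nu_j^{rz/2}m_zu_j)_j$ has pointwise $\ell^2$ norm $|m_z|U=\rho^{s/\sigma}$. This function has $L^\sigma$ norm $1$. The Hausdorff–Young inequality for Hilbert-space-valued functions gives $\|H_z\|_{L^{\sigma'}(\ell^2)}\le1$.

Now let $\phi$ be a simple $\ell^2$-valued function with $\|\phi\|_{Q'}=1$. Put $\phi_z=|\phi|^{Q'(1-zr/Q)}\phi/|\phi|$ where $\phi\ne0$, and $\phi_z=0$ elsewhere. Then $\phi_\theta=\phi$. Also $\|\phi_z\|_1=1$ if $\operatorname{Re}z=0$, and $\|\phi_z\|_\sigma=1$ if $\operatorname{Re}z=1$. The function $z\mapsto\int H_z\cdot\phi_z$ is entire, bounded in the strip, and of modulus at most $1$ on its boundary. The three lines theorem gives $|\int H_\theta\cdot\phi|\le1$. ∎

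## 3. The multilinear estimate

For $t\in T^n$ put
$$J(t)=\det(\gamma'(t_1),\dots,\gamma'(t_n)),\qquad \Delta(t)=\prod_{i<l}|t_i-t_l|.$$
In §§3–4 we assume only the following about the curve.

> **(G)** $\gamma\in C^1(T)$, the function $\lambda:T\to[0,\infty)$ is continuous and positive in the interior of $T$, and
> $$|J(t)|\ge\Delta(t)\prod_{i=1}^n\lambda(t_i)^{1/n}\qquad\text{for all }t\in T^n.$$

Fix $2n\le q<\infty$ and $1\le r\le q/2n$, and set
$$\frac1s=\frac12+\frac1{2r}-\frac nq,\qquad\beta=\frac{n(n-1)}{2q}.$$
Thus $1<s\le2$. Fix $w\in L^2(T)$, the system $(g_j)$ and the coefficients $(\nu_j)$. Define
$$F=\sum_j\nu_j^r|g_j|^2,\qquad f=|w|\,\lambda^{-1/q}F^{1/(2r)}.$$
For an interval $L\subset T$ define
$$S_L(x)=\Big(\sum_j\nu_j|E(1_Lwg_j)(x)|^2\Big)^{1/2},\qquad [f]_L=\sup_{I\subset L}|I|^{-\beta}\|f\|_{L^s(I)},$$
where the supremum is over intervals.

Call compact intervals $I_1,\dots,I_n$ of positive length *separated* if
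$$\operatorname{dist}(I_i,I_l)\ge\min(|I_i|,|I_l|)\qquad\text{for all }i\ne l.$$
Their lengths need not be comparable.

**Proposition 6.** *Assume (G). Let $L\subset T$ be an interval on which $\lambda>0$, and let $I_1,\dots,I_n\subset L$ be separated. Then*
$$\Big\|\prod_{i=1}^nS_{I_i}^{1/n}\Big\|_q\le C_\beta[f]_L,\qquad C_\beta=\frac{12^\beta}{1-2^{-\beta}}.$$

*Proof.* **Step 1: the change of variables.** Let $B=I_1\times\dots\times I_n$ and $\Phi(t)=\sum_i\gamma(t_i)$. The Jacobian of $\Phi$ is $J$. By (G), $J$ does not vanish on $B$, so it has constant sign there. For $t,t'\in B$,
$$\Phi(t)-\Phi(t')=\sum_i(t_i-t_i')v_i,\qquad v_i=\int_0^1\gamma'\big(t_i'+y(t_i-t_i')\big)\,dy .$$
By multilinearity, $\det(v_1,\dots,v_n)$ is an average of values of $J$ on $B$, so it is non-zero. Hence $\Phi$ is injective on $B$.

**Step 2: tensor powers.** For $\mathbf j=(j_1,\dots,j_n)$ put $\nu_{\mathbf j}=\prod_i\nu_{j_i}$. Define functions $u_{\mathbf j}$ and $m$, vanishing outside $\Phi(B)$, by
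$$u_{\mathbf j}(\Phi(t))=|J(t)|^{-1/2}\prod_ig_{j_i}(t_i),\qquad m(\Phi(t))=|J(t)|^{-1/2}\prod_iw(t_i)\qquad(t\in B).$$
The functions $g_{j_1}\otimes\dots\otimes g_{j_n}$ are orthonormal in $L^2(\mathbb R^n)$. We obtain the $u_{\mathbf j}$ from them by restricting to $B$ and applying a unitary map $L^2(B)\to L^2(\Phi(B))$. So $(u_{\mathbf j})$ is a Bessel system. Also $m\in L^2$.

Changing variables gives $\mathcal F(mu_{\mathbf j})=\prod_iE(1_{I_i}wg_{j_i})$. Consequently
$$\sum_{\mathbf j}\nu_{\mathbf j}|\mathcal F(mu_{\mathbf j})|^2=\prod_iS_{I_i}^2,\qquad \sum_{\mathbf j}\nu_{\mathbf j}^r|u_{\mathbf j}(\Phi(t))|^2=|J(t)|^{-1}\prod_iF(t_i).$$
Apply Lemma 5 with $Q=q/n\ge2r$, and return to the variable $t$. The total power of $|J|$ inside the $L^s$ norm is $\frac1s-\frac12-\frac1{2r}=-\frac nq$. Using (G), we get
$$\Big\|\prod_iS_{I_i}\Big\|_{q/n}\le\Big\||J|^{-n/q}\prod_i\big(wF^{1/(2r)}\big)(t_i)\Big\|_{L^s(B)}\le\Big\|\Delta^{-n/q}\prod_if(t_i)\Big\|_{L^s(B)}.\tag{5}$$

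**Step 3: separating the variables.** For an interval $K$ let
$$\psi_K(y)=\frac{|K|^{1/2}}{\max(|K|,\operatorname{dist}(y,K))}.$$
For $i\ne l$ let $K_{il}=K_{li}$ be a shorter one of $I_i,I_l$. Let $t\in B$, and suppose that $K=K_{il}$ is $I_i$. Then $\psi_K(t_i)=|K|^{-1/2}$. By separation, $\psi_K(t_l)=|K|^{1/2}/\operatorname{dist}(t_l,K)$. Hence $|t_i-t_l|^{-1}\le\psi_K(t_i)\psi_K(t_l)$. Multiplying over all pairs gives
$$\Delta(t)^{-1}\le\prod_i\prod_{l\ne i}\psi_{K_{il}}(t_i).$$
By Fubini's theorem and Hölder's inequality, the right side of (5) is at most
$$\prod_i\Big\|f\prod_{l\ne i}\psi_{K_{il}}^{n/q}\Big\|_{L^s(L)}\le\prod_i\prod_{l\ne i}\big\|f\psi_{K_{il}}^{2\beta}\big\|_{L^s(L)}^{1/(n-1)}.\tag{6}$$

For $a=0,1,2,\dots$, the interval $K^a=\{y:\operatorname{dist}(y,K)\le2^a|K|\}$ has length at most $3\cdot2^a|K|$. With $K^{-1}=\varnothing$, we have $\psi_K\le2^{1-a}|K|^{-1/2}$ on $K^a\setminus K^{a-1}$. Therefore
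$$\|f\psi_K^{2\beta}\|_{L^s(L)}\le\sum_{a\ge0}\big(4^{1-a}|K|^{-1}\big)^\beta\big(3\cdot2^a|K|\big)^\beta[f]_L=C_\beta[f]_L .$$
So (6) is at most $(C_\beta[f]_L)^n$. Taking $n$-th roots completes the proof. ∎

## 4. The linear estimate

**Lemma 7.** *Any finite family of at least $3n-2$ compact intervals, with positive lengths and disjoint interiors, contains $n$ separated intervals.*

*Proof.* Select a shortest interval $K$. Remove $K$ from the family, together with its nearest neighbour on each side, where such a neighbour exists. Between $K$ and any remaining interval lies a removed neighbour, whose length is at least $|K|$. So every remaining interval is at distance at least $|K|$ from $K$. At least $3(n-1)-2$ intervals remain. Repeat until $n$ intervals have been selected. ∎

**Proposition 8.** *Assume (G). Let $1\le\kappa<q$, and let $0\le h\in L^1(T)$ satisfy*
$$|I|^{-\beta}\|f\|_{L^s(I)}\le\Big(\int_Ih\Big)^{1/\kappa}\quad\text{for all intervals }I\subset T.\tag{7}$$
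*Then $\|S_T\|_q\le C_{n,q,\kappa}\big(\int_Th\big)^{1/\kappa}$.*

*Proof.* By exhausting the interior of $T$ and using Fatou's lemma, we may assume that $\lambda>0$ on $T$. Fix $\varepsilon>0$ and a ball $X\subset\mathbb R^n$. Let
$$G=|w|\Big(\sum_j\nu_j|g_j|^2\Big)^{1/2}\in L^1(T),\qquad d\mu=\big(h+\varepsilon(1+G)\big)\,dt .$$
For every interval $L\subset T$, (7) and Minkowski's inequality give, respectively,
$$[f]_L\le\mu(L)^{1/\kappa},\qquad \|S_L\|_\infty\le\int_LG\le\varepsilon^{-1}\mu(L).\tag{8}$$

Put $\eta=\frac1\kappa-\frac1q>0$. Fix an integer $M\ge3n$ with $3nM^{-\eta}\le\frac12$. Let $\mathcal D_a$ be the division of $T$ into $M^a$ consecutive compact intervals of equal $\mu$-measure. Each $L\in\mathcal D_a$ is the union of $M$ members of $\mathcal D_{a+1}$, which we call its children.

Fix $L\in\mathcal D_a$ and $x\in\mathbb R^n$. List the values $S_{L'}(x)$, over the children $L'$ of $L$, as $y_1\ge\dots\ge y_M$. The triangle inequality in $\ell^2$ gives
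$$S_L(x)\le y_1+\dots+y_M\le3n\,y_1+M\,y_{3n-2}.$$
By Lemma 7, the first $3n-2$ children in this list include separated intervals $I_1,\dots,I_n$. For these, $y_{3n-2}\le\prod_iS_{I_i}(x)^{1/n}$. Hence, pointwise,
$$S_L\le3n\Big(\sum_{L'}S_{L'}^q\Big)^{1/q}+M\sum_{(I_1,\dots,I_n)}\prod_iS_{I_i}^{1/n}.$$
The last sum is over the separated $n$-tuples of children, of which there are at most $M^n$. Proposition 6 and (8) now give
$$\|S_L\|_{L^q(X)}\le3n\Big(\sum_{L'}\|S_{L'}\|_{L^q(X)}^q\Big)^{1/q}+C_\beta M^{n+1}\mu(L)^{1/\kappa}.$$

Let $A_a=\big(\sum_{L\in\mathcal D_a}\|S_L\|_{L^q(X)}^q\big)^{1/q}$. Taking the $\ell^q$ norm over $L\in\mathcal D_a$ yields
$$A_a\le3nA_{a+1}+C_\beta M^{n+1}M^{-a\eta}\mu(T)^{1/\kappa}.$$
Iterating and using $3nM^{-\eta}\le\frac12$, we obtain for every $a$
$$A_0\le(3n)^aA_a+2C_\beta M^{n+1}\mu(T)^{1/\kappa}.$$

By (8), $A_a\le\varepsilon^{-1}|X|^{1/q}\mu(T)M^{-a(1-1/q)}$. Since $1-1/q\ge\eta$, the term $(3n)^aA_a$ tends to $0$. Thus
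$$\|S_T\|_{L^q(X)}\le2C_\beta M^{n+1}\mu(T)^{1/\kappa}.$$
Let $\varepsilon\to0$, and then let $X$ increase to $\mathbb R^n$. ∎

**Corollary 9.** *Assume (G).*

*(i) If (3) holds, then $\|S_T\|_q\le C_{n,p,q}\|f\|_{L^p(T)}$.*

*(ii) If $r=q/2n$, then $\mathcal C_{q,r}(w)\le C_{n,q}\,\mathfrak M$, where*
$$\mathfrak M=\sup_{I\subset T}|I|^{-n(n-1)/q}\,\big\||w|^2\lambda^{-2/q}\big\|_{L^{r'}(I)}.$$

*Proof.* We may assume that the right sides are finite.

(i) By (3), $\frac1s-\frac1p=\beta$. So Hölder's inequality gives (7) with $h=f^p$ and $\kappa=p<q$.

(ii) Here $s=2$. Hölder's inequality gives
$$|I|^{-2\beta}\|f\|_{L^2(I)}^2=|I|^{-2\beta}\int_I|w|^2\lambda^{-2/q}F^{1/r}\le\mathfrak M\Big(\int_IF\Big)^{1/r}.$$
So (7) holds with $h=\mathfrak M^rF$ and $\kappa=2r=q/n<q$. Since $\int_TF\le\sum_j\nu_j^r$, Proposition 8 gives $\|S_T\|_q^2\le C_{n,q}\mathfrak M\|\nu\|_{\ell^r}$. This is the claim. ∎

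## 5. Proofs of the upper bounds

### Verifying (G)

For polynomial curves we quote the following result of [DW], in the form stated in [St, Lemma 3.1].

**Theorem (Dendrinos–Wright).** *Let $\gamma:\mathbb R\to\mathbb R^n$ be a polynomial curve of degree at most $d$ with $\tau\not\equiv0$. Then $\mathbb R$ is a union of at most $C_{n,d}$ intervals $I$ such that*
$$|J(t)|\ge c_{n,d}\,\Delta(t)\prod_i|\tau(t_i)|^{1/n}\qquad\text{for all }t\in I^n,$$
*where $c_{n,d}>0$.*

Intersect these intervals with $T$, split them at the zeros of $\tau$, and take closures. This divides $T$ into $O_{n,d}(1)$ intervals, on each of which (G) holds with $\lambda=c_{n,d}|\tau|$.

The other two cases are also known (see [Ch, DM]). We include short proofs.

**Lemma 10.** *(a) If $\gamma\in C^n(T)$ is non-degenerate, then (G) holds on every sufficiently short subinterval, with $\lambda$ a positive constant depending only on $\gamma$.*

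*(b) Let $\gamma\in C^\infty(T)$, and let $\tau$ vanish to finite order $k_0\ge0$ at $t_0$. Then (G) holds on every sufficiently short subinterval with endpoint $t_0$, with $\lambda(t)=c|t-t_0|^{k_0}$ for some $c>0$.*

*Proof.* By symmetry and continuity it suffices to consider $t_1<\dots<t_n$. Newton's interpolation formula gives $J(t)=\Delta(t)\det D$, where $D_{li}=\gamma_l'[t_1,\dots,t_i]$ is a divided difference. For real $u\in C^{i-1}$, the mean value theorem for divided differences says that
$$u[t_1,\dots,t_i]=\frac{u^{(i-1)}(y)}{(i-1)!}\quad\text{for some }y\in[t_1,t_i].\tag{9}$$

(a) By (9) and uniform continuity, $\det D-\tau(t_1)/\prod_i(i-1)!$ tends to $0$ uniformly as $t_n-t_1\to0$. Since $|\tau|$ is bounded below, (a) follows.

(b) After a translation and possibly a reflection, the interval is $[0,\delta]$ with $t_0=0$ and $\delta\le1$. The non-zero number $\tau^{(k_0)}(0)$ is a sum of determinants of derivatives of $\gamma$ at $0$, so these derivatives span $\mathbb R^n$. Let $a_l$ be the least $a$ for which $\gamma'(0),\dots,\gamma^{(a)}(0)$ span a space of dimension $l$. Then $1\le a_1<\dots<a_n$. In the basis $\gamma^{(a_l)}(0)/(a_l-1)!$ we have
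$$\gamma_l'(t)=t^{a_l-1}+R_l(t),\qquad R_l\text{ smooth},\quad R_l(t)=O(t^{a_l}).\tag{10}$$
The change of basis multiplies $J$ and $\tau$ by a non-zero constant.

Let $0<t_1<\dots<t_n\le\delta$. Write $D=D^0+D^1$ according to the two terms in (10). By (9), and since $t_i\le 1$,
$$|D^0_{li}|\lesssim t_i^{a_l-i},\qquad|D^1_{li}|\lesssim t_i^{\max(a_l-i+1,\,0)}\le\delta\,t_i^{a_l-i}.$$
Put $\Pi=\prod_it_i^{a_i-i}$. The rearrangement inequality gives $\prod_it_i^{a_{\pi(i)}-i}\le\Pi$ for every permutation $\pi$. Hence
$$|\det D^0|\lesssim\Pi,\qquad\det D=\det D^0+O(\delta\Pi).$$

Now $\det D^0=\det(t_i^{a_l-1})/\Delta(t)$ is the Schur polynomial of the partition $(a_n-n,\dots,a_1-1)$. It has non-negative coefficients and contains the monomial $\Pi$ with coefficient $1$. So $\det D^0\ge\Pi$, and $\det D\asymp\Pi$ when $\delta$ is small.

Letting all $t_i$ tend to $t$ gives $|\tau(t)|\asymp t^{\sum(a_i-i)}$. Therefore
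$$\sum_i(a_i-i)=k_0.\tag{11}$$
Both $a_i-i$ and $\log t_i$ are non-decreasing in $i$. Chebyshev's sum inequality thus gives $\Pi\ge\prod_it_i^{k_0/n}$, which proves (b). ∎

### Conclusion

In each case, compactness or the Dendrinos–Wright theorem divides $T$ into finitely many intervals $T'$ on which (G) holds. Since $S_T\le\sum_{T'}S_{T'}$, we may treat these intervals separately.

**Theorem 4.** On each $T'$ we have $\lambda\asymp|\tau|$, so (4) is Corollary 9(i). For polynomial curves, the comparison constants and the number of intervals depend only on $n$ and $d$.

**Theorem 2.** If $\tau\equiv0$ there is nothing to prove. Otherwise apply Theorem 4 with $q=n(n+1)$, $p=2r=n+1$ and $w=|\tau|^{1/q}$. The right side of (4) is $C(\int_TF)^{1/(2r)}\le C\|\nu\|_{\ell^r}^{1/2}$.

**Theorem 1, upper bounds.** The upper bound in (b) is Corollary 9(ii) with $\lambda$ constant.

At $q=n(n+1)$ and $r=(n+1)/2$ we have $1/r'=n(n-1)/q$. So the supremum in (b) is at most $\|w\|_\infty^2$, which proves the endpoint case of (a). At the other extreme, Bessel's inequality gives
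$$\sum_j|E(wg_j)(x)|^2\le\|w\|_2^2\le|T|\,\|w\|_\infty^2,\tag{12}$$
which is the case $q=r=\infty$. The Riesz–Thorin theorem, applied to the linear map $\nu\mapsto\sum_j\nu_j|E(wg_j)|^2$, gives (a) on the whole line $r=q/2n$, with a constant independent of $q$. Smaller values of $r$ follow from the nesting of the $\ell^r$ spaces.

**Theorem 3, sufficiency.** By (12) and nesting, we may assume that $q<\infty$ and $r=q/2n$. On each $T'$ we have $\lambda=c|t-t_0|^{k_0}$ with $k_0\le k$. The hypothesis $q\ge n(n+1)+2k$ gives
$$\frac1{r'}-\frac{2k_0}q=1-\frac{2n+2k_0}q\ge\frac{n(n-1)}q>0 .$$
So for every interval $I\subset T'$,
$$\|\lambda^{-2/q}\|_{L^{r'}(I)}\lesssim|I|^{1/r'-2k_0/q}\lesssim|I|^{n(n-1)/q}.$$
Corollary 9(ii) with $w=1$ gives the result.

## 6. Lower bounds

**Lemma 11.** *Let $\gamma\in C^n(T)$ be non-degenerate, $w\in L^2(T)$, $2\le q<\infty$ and $1\le r<\infty$. Let $I\subset T$ be an interval, and let $b$ be a measurable function on $I$ that is bounded above and below by positive constants. Then for all sufficiently large integers $N$, with $R=N/|I|$,*
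$$R^{2n/q}\,|I|^{-n(n-1)/q}\int_I|w|^2b^2\ \lesssim_\gamma\ \mathcal C_{q,r}(w)\,R^{1/r}\,\|b^2\|_{L^r(I)}.\tag{13}$$

*Proof.* Let $V\subset L^2(I)$ be the span of the functions $e^{2\pi ilt/|I|}$ with $l\in\mathbb Z$, $|l|\le N$. Let $P$ be the orthogonal projection onto $V$. Choose an orthonormal basis $(\phi_j)$ of $V$ that diagonalises the positive form $\int_Ib^2\phi\overline{\psi}$. Put
$$\nu_j=\int_Ib^2|\phi_j|^2,\qquad g_j=\nu_j^{-1/2}b\,\phi_j1_I .$$
The $g_j$ are orthonormal. Since $\sum_j|\phi_j|^2=(2N+1)/|I|\le3R$, Jensen's inequality gives
$$\sum_j\nu_j^r\le\sum_j\int_Ib^{2r}|\phi_j|^2\le3R\int_Ib^{2r}.\tag{14}$$

Let $v=wb\in L^2(I)$; we may assume that $v\ne0$. As $V$ is closed under conjugation,
$$\sum_j\nu_j|E(wg_j)(x)|^2=\|P(e^{2\pi ix\cdot\gamma}v)\|_2^2 .$$
If $\phi$ is $C^1$ with compact support in the interior of $I$, Parseval's identity gives $\|(1-P)\phi\|_2\le\|\phi'\|_2/(2\pi R)$. Choose such a function $\tilde v$ with $\|v-\tilde v\|_2\le\|v\|_2/10$.

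Let $Y=\{x:\sup_I|x\cdot\gamma'|\le R/4\}$. For $N$ large and all $x\in Y$,
$$\|(1-P)(e^{2\pi ix\cdot\gamma}v)\|_2\le\frac{\|v\|_2}{10}+\frac{\|\tilde v\|_2}4+\frac{\|\tilde v'\|_2}{2\pi R}\le\frac{\|v\|_2}2 .$$
Hence
$$\sum_j\nu_j|E(wg_j)|^2\ge\tfrac34\|v\|_2^2\quad\text{on }Y.\tag{15}$$

Fix $t_0\in I$ and consider the parallelepiped
$$\{x:\ |x\cdot\gamma^{(l)}(t_0)|\le cR|I|^{1-l}\text{ for }1\le l\le n\}.$$
By non-degeneracy, its points satisfy $|x|\lesssim_\gamma cR|I|^{1-n}$. Taylor's theorem for $\gamma'$ then shows that it lies in $Y$ if $c=c_\gamma$ is small. So $|Y|\gtrsim_\gamma R^n|I|^{-n(n-1)/2}$. Inserting this, (14) and (15) into (1) gives (13). ∎

**Theorem 1(b), lower bound.** When $r=q/2n$, the powers of $R$ in (13) cancel. Taking the supremum over $b$ gives
$$|I|^{-n(n-1)/q}\,\big\||w|^2\big\|_{L^{r'}(I)}\lesssim_\gamma\mathcal C_{q,r}(w).$$
This completes the proof of Theorem 1.

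**Theorem 3, necessity.** Suppose that $\mathcal C_{q,r}(1)<\infty$. We may assume that $q<\infty$. Apply Lemma 11 on a subinterval where $\tau\ne0$, with $w=b=1$, and let $N\to\infty$. This excludes every finite $r>q/2n$, and by nesting it also excludes $r=\infty$.

Next let $\tau$ vanish to order $k$ at $t_0$, and use the normal form (10). The function $g=\delta^{-1/2}1_{[0,\delta]}$ satisfies $|Eg|\gtrsim\delta^{1/2}$ on the box $\{|x_l|\le c\delta^{-a_l},\ 1\le l\le n\}$. So $\delta^{1/2-\sum a_l/q}\lesssim1$ as $\delta\to0$. By (11), this forces $q\ge2\sum_la_l=n(n+1)+2k$. This completes the proof of Theorem 3.

**Remark (the range in Theorem 4).** Suppose that (4) holds with $w=1$ for a non-degenerate curve on $[0,1]$, with $p,q,r$ finite. For an interval $I$ of length $\delta$, the function $g_I=\delta^{-1/2}1_I$ has $|Eg_I|\gtrsim\delta^{1/2}$ on a parallelepiped of volume $\asymp\delta^{-n(n+1)/2}$. Three tests give necessary conditions.

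* A single $g_I$ gives $\frac1p+\frac{n(n+1)}{2q}\le\frac12+\frac1{2r}$.
* The system in Lemma 11, with $b=1$, gives $r\le q/2n$.
* Take $1/\delta$ disjoint intervals, and modulate the $g_I$ so that their parallelepipeds are disjoint. This gives $\frac1q+\frac{n(n+1)}{2q}\le\frac12+\frac1{2r}$.

On the scaling line in (3), the last condition says that $p\le q$. So Theorem 4 is sharp, except possibly for the boundary case $p=q$, which we do not address. That case does not arise in Theorems 1–3.
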